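\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\m}[1]{\mathrm{E}[#1]}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\exit}{\mathrm{exit}}
\newcommand{\comp}[1]{\overline{#1}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[The Linusson-W\"astlund formula]
{A short proof of the Linusson-W\"astlund formula for the random assignment
problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the formula of Linusson and W\"astlund for the
expected cost of the minimum $k$-assignment in an exponential matrix with
weighted rows and columns and an arbitrary set of zeros. The formula contains
those conjectured by Parisi, by Coppersmith and Sorkin, and by Buck, Chan and
Robbins. The main step is to read the Buck-Chan-Robbins urn process directly
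from the positions of column minima.
\end{abstract}

\maketitle

\section{The Parisi formula and its generalizations}

In 1998, Giorgio Parisi \cite{P98} predicted that the cheapest assignment in
an $n$ by $n$ matrix of independent rate 1 exponential variables has expected
cost $1+1/4+\dots+1/n^2$. Don Coppersmith and Gregory Sorkin \cite{CS99}
proposed the value
\begin{equation}\label{CS}
\sum_{\substack{i,j\geq 0\\ i+j<k}}\frac{1}{(m-i)(n-j)}
\end{equation}
for $k$-assignments in an $m$ by $n$ matrix, and Marshall Buck, Clara Chan and
David Robbins \cite{BCR02} extended the conjecture to weighted rows and
columns. The formula \eqref{CS} was proved independently by Svante Linusson
and Johan W\"astlund \cite{LW04} and by Chandra Nair, Balaji Prabhakar and
Mayank Sharma \cite{NPS05}. Linusson and W\"astlund then settled the weighted
conjecture in \cite{LW03} (see also \cite{W05}), through a theorem that allows
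any set of entries to be zero. That theorem is the subject of this paper.

W\"astlund later found an easy proof of \eqref{CS}, the case of unit weights
and no zeros \cite{W09}. Its method, developed further in \cite{W10,W26}, is
to append a row of vanishing weight, find the probability that this row is
used, and deduce a recursion in which a column is deleted. We borrow the extra
row and the recursion, although we do not let the weight tend to zero.

When there are zeros, the difficulty lies in the probability that a row is
used. In \cite{LW03} it is found by induction along a matrix reduction
algorithm, which requires row-maximal and column-maximal covers together with
proofs that the algorithm preserves optimality and terminates. We replace this
by the direct construction of Section~\ref{S:draw}. The idea of conditioning
on the values of column minima but not on their positions comes from the
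auxiliary matrix of \cite{BCR02}. What we believe to be new is to let a
relaxed assignment problem choose the column to be inspected, and to keep an
exponential variable underneath each zero. The rows are then drawn in the same
way whatever the zeros are, and the zeros only decide when to stop.

The proof involves no matrix reduction, no induction on the set of zeros and
no passage to a limit. Apart from elementary probability, the only result we
quote is K\"onig's theorem.

\section{Main Theorem}

Let $M$ be a nonnegative matrix with a set $R$ of $m$ rows and a set $C$ of
$n$ columns. We use the terminology of \cite{LW03}. A \emph{site} is an
element of $R\times C$, and a \emph{file} is a row or a column. A set of sites
is \emph{independent} if no file contains two of them. For $k\leq\min(m,n)$, a
\emph{$k$-assignment} is an independent set of $k$ sites. Its \emph{cost} is
the sum of its entries, and the least such cost is written ${\min}_k(M)$.

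Give each row $i$ a weight $a_i>0$ and each column $j$ a weight $b_j>0$. For
$X\subseteq R$ and $Y\subseteq C$, put $a(\comp X)=\sum_{i\notin X}a_i$ and
$b(\comp Y)=\sum_{j\notin Y}b_j$. A random matrix $M$ is \emph{standard} if it
vanishes on a fixed set $Z$ of sites, while its other entries are independent
and $M(i,j)$ is exponential of rate $a_ib_j$.

A set of files is a \emph{cover} of $Z$ if its union contains $Z$. Let
$J_k(M)$ consist of the pairs $(X,Y)$, with $X\subseteq R$ and $Y\subseteq C$,
that are contained in a cover of $Z$ by $k-1$ files. We order $J_k(M)$ by
inclusion, adjoin a top element $\hat 1$, and write $\mu$ for the M\"obius
function of the resulting poset.

\begin{Thm}[Combinatorial version, {\cite[Theorem 3.1]{LW03}}]\label{T:comb}
For every standard matrix $M$ and every $k\leq\min(m,n)$,
\begin{equation}\label{comb}
\m{{\min}_k(M)}=\sum_{(X,Y)\in J_k(M)}
\frac{-\mu((X,Y),\hat 1)}{a(\comp X)\,b(\comp Y)}.
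\end{equation}
\end{Thm}

\section{The urn process}

Recall that the minimum of independent exponential variables of rates
$\alpha_i$ is exponential of rate $\alpha=\sum\alpha_i$. Its position is
independent of its value, and equals $i$ with probability $\alpha_i/\alpha$.
Given the position and the value, the other variables exceed the minimum by
independent exponential amounts with their original rates.

Let row $i$ be drawn from an urn at time $\xi_i$ and column $j$ at time
$\eta_j$, these times being independent and exponential of rates $a_i$ and
$b_j$. Put
$$U(x)=\{i:\xi_i\leq x\},\qquad V(y)=\{j:\eta_j\leq y\}.$$
Once the rows of $X$ have been drawn, in whatever order, the next row is
$i\notin X$ with probability $a_i/a(\comp X)$. This is the urn model of
\cite{BCR02}. Following \cite{LW03}, we consider the random area
$$A_k(M)=\mathrm{area}\,\{(x,y)\in[0,\infty)^2:(U(x),V(y))\in J_k(M)\}.$$

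\begin{Thm}[Probabilistic version, {\cite[Theorem 9.1]{LW03}}]\label{T:prob}
For every standard matrix $M$ and every $k\leq\min(m,n)$,
$$\m{{\min}_k(M)}=\m{A_k(M)}.$$
\end{Thm}

We prove this version first, and it suffices to do so for $k=n$. Indeed, form
$M'$ by appending to $M$ $n-k$ rows of zeros, each of weight 1. An
$n$-assignment in $M'$ has at least $k$ sites in $M$, and a $k$-assignment in
$M$ can be completed at no cost, so ${\min}_n(M')={\min}_k(M)$. A cover of the
zeros of $M'$ by $n-1$ files omits a column, and therefore contains all the
new rows. Hence $(X,Y)\in J_n(M')$ if and only if $(X\cap R,Y)\in J_k(M)$,
which gives $A_n(M')=A_k(M)$.

Until the end of Section~\ref{S:rec} we assume that $k=n\leq m$. Let
$$I(M)=\{X\subseteq R:(X,\emptyset)\in J_n(M)\}.$$
This family is closed under taking subsets and does not contain $R$. Let
$T(M)$ be the first time $x\geq0$ at which $U(x)\notin I(M)$, and let
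$\exit(M)=U(T(M))$.

K\"onig's theorem \cite{K31} says that the least number of files covering a
set of sites equals the size of its largest independent subset. Applied to the
zeros outside the rows of $X$, it shows that for $|X|\leq n$,
\begin{equation}\label{konig}
X\notin I(M)\iff
\text{the rows outside $X$ contain $n-|X|$ independent zeros.}
\end{equation}

\section{Two lemmas on optimal assignments}

From here on an \emph{assignment} is an $n$-assignment. We regard it as an
injection $\pi$ from the columns to the rows, so that $\pi(C)$ is the set of
rows it uses. It is \emph{optimal} if its cost is minimal. The two lemmas of
this section hold in any nonnegative matrix. The first is the usual exchange
along an alternating path, which also underlies the nesting lemma of
\cite{BCR02}.

\begin{Lemma}\label{L:exchange}
Let $\sigma$ be an optimal assignment, $\pi$ any assignment, and $j$ a column
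with $\sigma(j)\notin\pi(C)$. Then there is an assignment $\tau$ with
$\cost(\tau)\leq\cost(\pi)$ that sends $j$ to $\sigma(j)$ and all other
columns into $\pi(C)$.
\end{Lemma}

\begin{proof}
Let $S$ be the smallest set of columns that contains $j$, and contains $l'$
whenever $\sigma(l')=\pi(l)$ for some $l\in S$. Then $\pi(S)$ is disjoint from
$\sigma(C\setminus S)$. By minimality,
$\sigma(S\setminus\{j\})\subseteq\pi(S)$, so $\sigma(S)$ is disjoint from
$\pi(C\setminus S)$. Interchanging $\sigma$ and $\pi$ on $S$ therefore
produces two assignments, and preserves the sum of the two costs. The cost of
$\sigma$ cannot go down, so that of $\pi$ cannot go up. Take $\tau$ equal to
$\sigma$ on $S$ and to $\pi$ elsewhere.
\end{proof}

\begin{Lemma}\label{L:zeros}
If $\zeta$ is an independent set of zeros, then some optimal assignment uses
every row that meets $\zeta$.
\end{Lemma}

\begin{proof}
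Choose an optimal $\pi$ with as many sites in $\zeta$ as possible. If
$(i,j)\in\zeta$ and $i\notin\pi(C)$, then reassigning column $j$ to row $i$
increases the number of sites in $\zeta$ without raising the cost, a
contradiction.
\end{proof}

\section{Drawing rows from the matrix}\label{S:draw}

Call a row \emph{essential} if every optimal assignment uses it. The following
is a form of Theorem 7.3 of \cite{LW03}. We prove it by drawing essential rows
from the matrix, one at a time, in an order that follows the law of the urn.

\begin{Thm}\label{T:row}
If the row $g$ of a standard matrix $M$ has no zeros, then
$$\Pr(g\text{ is essential})=\Pr(g\in\exit(M)).$$
\end{Thm}

\begin{proof}
Take independent exponential variables $W(i,j)$ of rates $a_ib_j$ at
\emph{all} sites, and let $M$ be $W$ with the entries in $Z$ replaced by zero.
Discarding a null event, we assume that different sets of sites have different
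sums in $W$. For $X\in I(M)$, put
$$\gamma_X(j)=\min_{i\notin X}W(i,j),$$
and let $\F_X$ be the $\sigma$-algebra generated by the vector $\gamma_X$ and
the entries of $W$ in the rows of $X$.

\smallskip
(1) \emph{The row to be drawn after $X$.}
Form $M_X$ by appending to $M$ $n$ \emph{spare} rows, each equal to
$\gamma_X$. Call a site \emph{hidden} if it lies in a row of $R\setminus X$
and is not in $Z$. Let $\sigma$ be the cheapest assignment in $M_X$ that
avoids the hidden sites, with ties broken by a fixed ordering. Then $\sigma$
is $\F_X$-measurable. It is also optimal in $M_X$, because a column assigned
to a hidden site can always be moved to an unused spare row at no extra cost.

If $\sigma$ used no spare row, at least $n-|X|$ of its sites would be zeros
outside the rows of $X$, contrary to \eqref{konig}. Let $j_X$ be the first
column that $\sigma$ sends to a spare row, and let $i_X\in R\setminus X$ be
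the row in which the minimum $\gamma_X(j_X)$ is attained.

\smallskip
(2) \emph{The row $i_X$ is essential in $M$.}
Write $i=i_X$ and $j=j_X$, and let $\pi$ be an assignment in $M$ that does not
use $i$. By Lemma~\ref{L:exchange} there is an assignment $\tau$ in $M_X$ with
$\cost(\tau)\leq\cost(\pi)$ that sends $j$ to a spare row and all other
columns into $\pi(C)$. Both costs are sums of $W$ over sets of sites, and the
term $\gamma_X(j)=W(i,j)$ occurs only in the first. The inequality is
therefore strict. Now change $\tau$ by sending $j$ to the unused row $i$.
Since $M(i,j)\leq W(i,j)$, the result is an assignment in $M$ that is cheaper
than $\pi$. Thus $\pi$ is not optimal.

\smallskip
(3) \emph{The drawing follows the law of the urn.}
Start from $X=\emptyset$, and as long as $X\in I(M)$, replace $X$ by
$X\cup\{i_X\}$. Let $D$ be the final set.

Fix $X\in I(M)$. If $X'\subseteq X$, then $\F_{X'}\subseteq\F_X$, since
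$\gamma_{X'}$ is determined by $\gamma_X$ and the rows of $X$. Moreover, for
$i\in X\setminus X'$ we have
$$\{i_{X'}=i\}=\{W(i,j_{X'})=\gamma_{X'}(j_{X'})\}\in\F_X.$$
Hence the event that the drawing begins with the rows of $X$ in a specified
order belongs to $\F_X$. On the other hand, for each fixed column $j$ the
position of the minimum $\gamma_X(j)$ is independent of $\F_X$, and equals
$i\notin X$ with probability $a_ib_j/(a(\comp X)b_j)$. Since $j_X$ is
$\F_X$-measurable,
$$\Pr(i_X=i\mid\F_X)=\frac{a_i}{a(\comp X)}.$$
These are the transition probabilities of the urn, so $D$ has the same
distribution as $\exit(M)$.

\smallskip
(4) \emph{The row $g$ is essential if and only if $g\in D$.}
By (2), all rows of $D$ are essential, and in particular $|D|\leq n$. By
\eqref{konig}, the rows outside $D$ contain an independent set $\zeta$ of
$n-|D|$ zeros. Lemma~\ref{L:zeros} gives an optimal assignment that uses the
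rows meeting $\zeta$. It also uses the rows of $D$, and this accounts for all
its $n$ rows. As $g$ has no zeros, this assignment omits $g$ unless $g\in D$.
\end{proof}

\section{A recursion for the expected cost}\label{S:rec}

Let $M\setminus j$ denote $M$ with column $j$ deleted.

\begin{Lemma}\label{L:law}
If $M$ is standard, then $T(M)$ has the same distribution as
$$G=\sum_{j\in C}b_j\bigl({\min}_n(M)-{\min}_{n-1}(M\setminus j)\bigr).$$
\end{Lemma}

\begin{proof}
Extend $M$ to a standard matrix $M^+$ by a row $g$ that has no zeros and has
weight $\lambda>0$. This row fails to be essential precisely when
$$M^+(g,j)\geq{\min}_n(M)-{\min}_{n-1}(M\setminus j)\qquad\text{for all }j.$$
The right hand sides are nonnegative, so given $M$ this event has probability
$e^{-\lambda G}$.

By \eqref{konig}, a subset of $R$ belongs to $I(M^+)$ if and only if it
belongs to $I(M)$. Hence $g\notin\exit(M^+)$ precisely when $\xi_g>T(M)$, and
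given $T(M)$ this has probability $e^{-\lambda T(M)}$. Theorem~\ref{T:row}
applied to $M^+$ now gives
$$\m{e^{-\lambda G}}=\m{e^{-\lambda T(M)}}\qquad\text{for all }\lambda>0,$$
and the Laplace transform determines the distribution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:prob}]
We use induction on $k=n$. For $n=0$ both sides are zero. Let $n\geq1$ and
$B=\sum_jb_j$. Taking expectations in Lemma~\ref{L:law}, we get
\begin{equation}\label{rec1}
\m{{\min}_n(M)}=\frac{\m{T(M)}}{B}
+\sum_{j\in C}\frac{b_j}{B}\,\m{{\min}_{n-1}(M\setminus j)}.
\end{equation}

Now cut the region defining $A_n(M)$ at the height $\eta=\min_j\eta_j$. The
lower part is a rectangle with independent sides $T(M)$ and $\eta$, and
$\m{\eta}=1/B$. The column drawn at time $\eta$ is $j$ with probability
$b_j/B$, after which the other columns start afresh. For
$Y\subseteq C\setminus\{j\}$ we have $(X,Y\cup\{j\})\in J_n(M)$ if and only if
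$(X,Y)\in J_{n-1}(M\setminus j)$. So given $j$, the area of the upper part is
distributed as $A_{n-1}(M\setminus j)$. Therefore
\begin{equation}\label{rec2}
\m{A_n(M)}=\frac{\m{T(M)}}{B}
+\sum_{j\in C}\frac{b_j}{B}\,\m{A_{n-1}(M\setminus j)}.
\end{equation}
Each $M\setminus j$ is standard, so the right hand sides of \eqref{rec1} and
\eqref{rec2} agree by induction.
\end{proof}

\section{Proof of the combinatorial version}

We return to general $k$. As in \cite{BCR02,LW03}, the two versions are
related by M\"obius inversion.

\begin{proof}[Proof of Theorem \ref{T:comb}]
For all $U\subseteq R$ and $V\subseteq C$,
$$\mathbf 1[(U,V)\in J_k(M)]=\sum_{(X,Y)\in J_k(M)}
-\mu((X,Y),\hat1)\;\mathbf 1[U\subseteq X,\ V\subseteq Y].$$
For $(U,V)\in J_k(M)$ this is the defining recursion of $\mu$, and otherwise
every term is zero. Substitute $U=U(x)$ and $V=V(y)$, and integrate over
$x,y\geq0$. This gives
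$$A_k(M)=\sum_{(X,Y)\in J_k(M)}-\mu((X,Y),\hat1)\cdot
\min_{i\notin X}\xi_i\cdot\min_{j\notin Y}\eta_j.$$
The two minima are independent, with means $1/a(\comp X)$ and $1/b(\comp Y)$.
Taking expectations and applying Theorem~\ref{T:prob}, we obtain \eqref{comb}.
\end{proof}

\section{Specializing to matrices without zeros}

If $Z$ is empty, then $(X,Y)\in J_k(M)$ exactly when $s=|X|+|Y|$ is less than
$k$. All intervals of $J_k(M)$ are Boolean, so
$$-\mu((X,Y),\hat1)=\sum_{t=0}^{k-1-s}(-1)^t\binom{m+n-s}{t}
=(-1)^{k-1-s}\binom{m+n-1-s}{k-1-s}.$$
With these numerators, \eqref{comb} is the formula of Buck, Chan and Robbins.

If in addition all weights are 1, then the points with $|U(x)|=i$ and
$|V(y)|=j$ form a rectangle of expected area $1/((m-i)(n-j))$. Summing over
$i+j<k$, Theorem~\ref{T:prob} yields \eqref{CS}, whose case $k=m=n$ is
Parisi's formula \cite{CS99}.

\begin{thebibliography}{99}

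\bibitem{BCR02} M.~W. Buck, C.~S. Chan and D.~P. Robbins, \emph{On the
expected value of the minimum assignment}, Random Structures Algorithms
\textbf{21} (2002), 33--58; arXiv:math/0004175.

\bibitem{CS99} D.~Coppersmith and G.~B. Sorkin, \emph{Constructive bounds and
exact expectations for the random assignment problem}, Random Structures
Algorithms \textbf{15} (1999), 113--144.

\bibitem{K31} D.~K\"onig, \emph{Gr\'afok \'es m\'atrixok}, Mat. Fiz. Lapok
\textbf{38} (1931), 116--119.

\bibitem{LW03} S.~Linusson and J.~W\"astlund, \emph{A proof of a conjecture of
Buck, Chan and Robbins on the random assignment problem}, arXiv:math/0307357
(2003).

\bibitem{LW04} S.~Linusson and J.~W\"astlund, \emph{A proof of Parisi's
conjecture on the random assignment problem}, Probab. Theory Related Fields
\textbf{128} (2004), 419--440.

\bibitem{NPS05} C.~Nair, B.~Prabhakar and M.~Sharma, \emph{Proofs of the
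Parisi and Coppersmith-Sorkin random assignment conjectures}, Random
Structures Algorithms \textbf{27} (2005), 413--444.

\bibitem{P98} G.~Parisi, \emph{A conjecture on random bipartite matching},
arXiv:cond-mat/9801176 (1998).

\bibitem{W05} J.~W\"astlund, \emph{A proof of a conjecture of Buck, Chan, and
Robbins on the expected value of the minimum assignment}, Random Structures
Algorithms \textbf{26} (2005), 237--251.

\bibitem{W09} J.~W\"astlund, \emph{An easy proof of the $\zeta(2)$ limit in
the random assignment problem}, Electron. Commun. Probab. \textbf{14} (2009),
261--269.

\bibitem{W10} J.~W\"astlund, \emph{The mean field traveling salesman and
related problems}, Acta Math. \textbf{204} (2010), 91--150.

\bibitem{W26} J.~W\"astlund, \emph{Moment generating functions in
combinatorial optimization: Bipartite matching}, arXiv:2602.07563 (2026).

\end{thebibliography}

\end{document}
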